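\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{strong}}
\newtheorem*{introC}{Theorem \ref{counter}}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\Catf}{\Cat_{\mathrm{fin}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Independence complexes and clique number]{Independence complexes of graphs with bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Barmak and Jonsson, the independence complexes of triangle-free graphs are, up to homotopy, the suspensions of finite complexes. We solve the corresponding problem for every forbidden clique. The $K_{r+2}$-free graphs and the $(r+1)$-colorable graphs give the same homotopy types, namely those of the finite complexes covered by $r+1$ contractible subcomplexes. For $r\ge 3$, a connected finite complex has one of these homotopy types if and only if its strong Lusternik-Schnirelmann category is at most $r$. For $r=2$ this criterion holds for simply connected complexes and fails in general. We also give sharp conditions for an independence complex to be an iterated suspension.
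\end{abstract}

\maketitle

\section{Introduction}

Topological lower bounds for chromatic numbers usually work in one direction only. A complicated space forces the graph it comes from to need many colors, but one seldom knows exactly which spaces arise from graphs with a given number of colors. This paper gives such a description for the \textit{independence complex} $I_G$, whose simplices are the non-empty independent sets of a finite graph $G$.

Every finite complex is homeomorphic to some $I_G$, so restrictions on the homotopy type appear only when $G$ is restricted. Nagel and Reiner \cite{Nag} and Jonsson \cite{Jon} showed that $I_G$ has the homotopy type of a suspension when $G$ is bipartite, and Jonsson realized the suspension of every finite complex in this way. Barmak \cite[Theorem 3.4]{Bar} proved, by means of star clusters, that $I_G$ is a suspension up to homotopy as soon as some vertex of $G$ lies in no triangle. Hence triangle-free graphs and bipartite graphs produce the same homotopy types. Related suspension theorems were later obtained by Przytycki and Silvero \cite{Prz} and, for hypergraphs, by Kim \cite{Kim}.

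For more than two colors, Barmak found the inequality
\begin{equation}\label{bound}
\chi(G)\ge \Cat(I_G)+1,
\end{equation}
where $\Cat$ is the strong Lusternik-Schnirelmann category \cite[Corollary 6.3]{Bar}. We follow the 2010 preprint of \cite{Bar}. The journal version also treats the clique number $\omega(G)$, and we claim no priority for bounding $\omega(G)$ from below by the category. Our main concern is the converse: whether category is the only obstruction. The first result extends the Barmak--Jonsson classification, which is the case $r=1$, to all clique numbers.

\begin{introA}
Let $r\ge 0$. The following classes of complexes have the same homotopy types.
\begin{enumerate}
\item Independence complexes of $(r+1)$-colorable graphs.
\item Independence complexes of $K_{r+2}$-free graphs.
\item Independence complexes of graphs in which some set of at most $r+1$ vertices has no common neighbor.
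\item Finite complexes which are unions of $r+1$ contractible subcomplexes.
\end{enumerate}
\end{introA}

For $r=1$, item (3) already weakens the hypothesis of Barmak's theorem, since a single edge lying in no triangle is enough.

Item (4) resembles the condition $\Cat\le r$, but the definition of $\Cat$ allows infinite CW-complexes, even if the space in question is a finite complex. Thus Theorem \ref{main} does not yet say whether (\ref{bound}) is attained in a given homotopy type. Settling this is the more delicate part of the paper.

\begin{introB}
Let $K$ be a connected finite complex. Suppose that $r\ge 3$, or that $r=2$ and $K$ is simply connected. The following are equivalent.
\begin{enumerate}
\item $K\simeq I_G$ for an $(r+1)$-colorable graph $G$.
\item $K\simeq I_G$ for a $K_{r+2}$-free graph $G$.
\item $\Cat(K)\le r$.
\end{enumerate}
\end{introB}

The extra hypothesis for $r=2$ cannot be dropped, because of an obstruction in the projective class group of the fundamental group.

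\begin{introC}
There is a connected finite complex $K$ with $\Cat(K)=2$ such that every graph $G$ with $I_G\simeq K$ contains $K_4$.
\end{introC}

In Section \ref{sectioniterated} we strengthen the conclusion of Barmak's theorem instead. If $G$ has $k+1$ vertices at pairwise distance at least $3$, then $I_G$ is known to be $(k-1)$-connected \cite[Corollary 5.14]{Bar}. We show that it has the homotopy type of a $k$-fold suspension.

\section{Preliminaries}

Graphs are finite, simple and non-empty. We write $N(v)$ for the set of neighbors of $v$ and $G[U]$ for the subgraph induced by $U$. A \textit{common neighbor} of a set of vertices is a vertex adjacent to all of them. A \textit{complex} is a finite simplicial complex, identified with its geometric realization, whereas a \textit{CW-complex} may be infinite. Every finite CW-complex is homotopy equivalent to a complex. The subcomplex of $K$ induced by a set $U$ of vertices is $K[U]$. The mapping cone of $f:A\to L$ is $C_f$. If $A$ is empty, $C_f$ is $L$ with an isolated point added, and $\Sigma A=S^0$.

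The \textit{star cluster} $SC(\sigma)$ of a simplex $\sigma$ is the union of the closed stars of its vertices.

\begin{lema}[Barmak {\cite[Lemma 3.2]{Bar}}]\label{cluster}
Star clusters in independence complexes are contractible.
\end{lema}

We use freely the gluing theorem \cite[Section 7.5]{Bro}: the push-out of a homotopy equivalence along a closed cofibration is a homotopy equivalence. In particular, collapsing a contractible subcomplex preserves the homotopy type, and a union of two contractible subcomplexes is homotopy equivalent to the suspension of their intersection.

The \textit{category} $\cat(X)$ is the least $r$ such that $X$ is covered by $r+1$ open sets whose inclusions are null-homotopic. The \textit{strong category} $\Cat(X)$ is the least $r$ such that some CW-complex homotopy equivalent to $X$ is a union of $r+1$ contractible subcomplexes. Both are homotopy invariants; see \cite{Cor}. We also need the finite version of the second one.

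\begin{defi}
For a non-empty finite CW-complex $K$, let $\Catf(K)$ be the least $r$ such that $K$ is homotopy equivalent to a finite simplicial complex which is a union of $r+1$ contractible subcomplexes.
\end{defi}

Members of a cover may be repeated. We have $\cat\le\Cat\le\Catf$. The next lemma is a classical construction from the comparison of $\cat$ and $\Cat$ (see \cite{Tak, Cor}). We recall it to make clear that it stays within finite complexes.

\begin{lema}\label{takens}
Let $T$ be a connected finite CW-complex with $\cat(T)\le s$. Then $\Catf(T\vee S)\le s$ for some finite CW-complex $S$.
\end{lema}
\begin{proof}
We may take $T$ to be simplicial. After a sufficiently fine subdivision, $T$ is the union of non-empty subcomplexes $U_0,\dots,U_s$ with null-homotopic inclusions. Attach a cone over each $U_i$, using different apexes. The resulting complex is the union of these $s+1$ cones, and it is homotopy equivalent to $T\vee\bigvee_i\Sigma U_i$.
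\end{proof}

\section{Mapping cones and graphs without large cliques}

To bound the category we partition the vertices, instead of covering the simplices by stars.

\begin{lema}\label{upper}
If the distinct vertices $v_0,\dots,v_r$ of $G$ have no common neighbor, then the barycentric subdivision of $I_G$ is a union of $r+1$ contractible subcomplexes.
\end{lema}
\begin{proof}
Partition the vertices into sets $V_0,\dots,V_r$ by putting $v_i$ in $V_i$, and every other vertex $u$ in some $V_i$ such that $u$ is not adjacent to $v_i$. Then $I_G[V_i]$ is a cone with apex $v_i$.

Let $D_i$ be the order complex of the poset of simplices of $I_G$ which meet $V_i$. The map $\sigma\mapsto\sigma\cap V_i$ is an order preserving retraction of this poset onto the face poset of $I_G[V_i]$, and $\sigma\cap V_i\subseteq\sigma$. Hence $D_i\simeq I_G[V_i]$ is contractible. A chain of simplices belongs to $D_i$ whenever its smallest element meets $V_i$, so the $D_i$ cover the barycentric subdivision.
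\end{proof}

In the opposite direction, we show that attaching a cone along an arbitrary map costs at most one color. The construction has two steps. First we duplicate vertices, which is a case of Engstr\"om's fold lemma \cite[Lemma 3.2]{Eng} used backwards, to turn the map into an inclusion. Then we apply a relative form of Jonsson's bipartite construction, following the proof of \cite[Theorem 3.7]{Bar}.

\begin{prop}\label{cone}
Let $G$ be a graph, $A$ a complex and $f:A\to I_G$ a continuous map. There is a graph $H$ with $I_H\simeq C_f$ and $\chi(H)\le\chi(G)+1$.
\end{prop}
\begin{proof}
If $A$ is empty, add to $G$ a vertex adjacent to all the others. Otherwise, after subdividing $A$ and changing $f$ by a homotopy, we can assume that $f$ is simplicial.

Let $p:V(G)\sqcup V(A)\to V(G)$ be the identity on $V(G)$ and $f$ on $V(A)$. Let $G_1$ be the graph on $V(G)\sqcup V(A)$ in which $x$ and $y$ are adjacent exactly when $p(x)$ and $p(y)$ are adjacent in $G$. Colorings of $G$ pull back along $p$, so $\chi(G_1)\le\chi(G)$. A set $\sigma$ is independent in $G_1$ if and only if $p(\sigma)$ is independent in $G$, and in that case $\sigma\cup p(\sigma)$ is independent too. Thus $p:I_{G_1}\to I_G$ is a deformation retraction, by the linear homotopy. Since $f$ is simplicial, $A$ is a subcomplex of $I_{G_1}$, and $p|_A=f$. It follows that $C_f\simeq I_{G_1}/A$.

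Now form $H$ by adding to $G_1$ an independent set $W$ with one vertex $w_\tau$ for each maximal simplex $\tau$ of $A$, where $w_\tau$ is adjacent to all the vertices of $G_1$ outside $\tau$. Then $\chi(H)\le\chi(G)+1$. A simplex of $I_H$ which meets $W$ lies in $SC(W)$. A simplex of $I_{G_1}$ lies in the star of $w_\tau$ if and only if it is contained in $\tau$. Therefore
$$I_H=I_{G_1}\cup SC(W),\qquad I_{G_1}\cap SC(W)=A.$$
By Lemma \ref{cluster}, $I_H\simeq I_H/SC(W)=I_{G_1}/A\simeq C_f$.
\end{proof}

\begin{teo}\label{main}
Let $r\ge 0$. The following classes of complexes have the same homotopy types.
\begin{enumerate}
\item Independence complexes of $(r+1)$-colorable graphs.
\item Independence complexes of $K_{r+2}$-free graphs.
\item Independence complexes of graphs in which some set of at most $r+1$ vertices has no common neighbor.
\item Finite complexes which are unions of $r+1$ contractible subcomplexes.
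\end{enumerate}
\end{teo}
\begin{proof}
Class (1) is contained in class (2). Class (2) is contained in class (3) because a maximal clique has no common neighbor. Lemma \ref{upper} leads from (3) to (4).

We pass from (4) to (1) by induction. For $r=0$ take the graph with one vertex. Let $r\ge 1$ and $K=L_0\cup\dots\cup L_r$ with each $L_i$ contractible. By induction $L=L_0\cup\dots\cup L_{r-1}$ is homotopy equivalent to $I_G$ for an $r$-colorable graph $G$. As $L_r$ is contractible, $K$ has the homotopy type of the mapping cone of $L\cap L_r\hookrightarrow L\simeq I_G$, and Proposition \ref{cone} applies.
\end{proof}

\begin{coro}\label{minimum}
For every non-empty complex $K$,
$$\min\{\omega(G) : I_G\simeq K\}=\min\{\chi(G) : I_G\simeq K\}=\Catf(K)+1.$$
\end{coro}

From this and Proposition \ref{cone} we recover the finite form of an inequality of Ganea \cite{Gan}. If $f:A\to L$ is a map of finite CW-complexes, then
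\begin{equation}\label{ganea}
\Catf(C_f)\le\Catf(L)+1.
\end{equation}
Coning off $S$ in Lemma \ref{takens} gives $\Catf(K)\le\cat(K)+1$ for connected $K$.

\begin{ej}
In a finite CW-complex with one vertex, all the cells of a given dimension can be attached, up to homotopy, as one cone over a wedge of spheres. Hence every connected $n$-dimensional complex is homotopy equivalent to the independence complex of an $(n+1)$-colorable graph. In particular, every finitely presented group is $\pi_1(I_G)$ for a $3$-colorable graph $G$. The torsion in $H_1(I_G)$ which Barmak's theorem excludes for triangle-free graphs is therefore arbitrary for $K_4$-free graphs.
\end{ej}

\section{Clique number and strong Lusternik-Schnirelmann category}

In this section we replace a cover of an infinite model of $K$ by a cover of a finite one. We single out one member of the cover, and we retain only the ordinary category of the union of the others. The reason is that ordinary category is inherited by suitable finite subcomplexes.

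Fix $s\ge 1$. For a connected CW-complex $B$ with a base vertex, let $\Pi(B)$ be the product of $s+1$ copies of $B$ with the CW topology. Let $W(B)\subseteq\Pi(B)$ be the fat wedge, which consists of the points with some coordinate equal to the base vertex. By Whitehead's description of category \cite[Chapter 1]{Cor}, $\cat(B)\le s$ if and only if the diagonal $B\to\Pi(B)$ is homotopic to a map into $W(B)$. Equivalently, the fibration
$$E(B)=\{(b,\gamma) : \gamma \text{ is a path in } \Pi(B) \text{ from } (b,\dots,b) \text{ to } W(B)\}\longrightarrow B$$
has a section. Its fiber $F(B)$ over the base vertex satisfies
$$\pi_i(F(B))=\pi_{i+1}(\Pi(B),W(B)).$$
Up to homotopy $B$ has only one vertex, and then the cells of $\Pi(B)$ outside $W(B)$ have dimension at least $s+1$. So $F(B)$ is $(s-1)$-connected, and sections extend over cells of dimension at most $s$. This gives the following.

\begin{obs}\label{lowcells}
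Attaching cells of dimensions $1,\dots,s$ to a connected CW-complex of category at most $s$ yields a CW-complex of category at most $s$.
\end{obs}

The next lemma is the key step. It is related to the known results on the category of skeleta \cite{Fel}, but it keeps track of individual cells.

\begin{lema}\label{exhaust}
Let $Y$ be a CW-complex with one vertex and $\cat(Y)\le s$. Suppose that $s\ge 2$, or that $s=1$ and $Y$ has no $1$-cells. Then every finite subcomplex of $Y$ is contained in a finite subcomplex $T$ with $\cat(T)\le s$.
\end{lema}
\begin{proof}
By hypothesis, a product of $s$ cells of $Y$ of positive dimension has dimension at least $2$. Let $d\ge 1$ and let $B\subseteq Y$ be a subcomplex containing the skeleton $Y^{d-1}$. We claim that the pair $(F(Y),F(B))$ is $d$-connected.

Note that $\Pi(B)\cap W(Y)=W(B)$, and consider the maps
$$\pi_i(\Pi(B),W(B))\to\pi_i(\Pi(B)\cup W(Y),W(Y))\to\pi_i(\Pi(Y),W(Y)).$$
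Counting dimensions of cells, the pair $(\Pi(B),W(B))$ is $2$-connected and the pair $(W(Y),W(B))$ is $(d-1)$-connected. By homotopy excision \cite[Theorem 4.23]{Hat}, the first map is bijective for $i\le d$ and surjective for $i=d+1$. A cell of $\Pi(Y)$ outside $\Pi(B)\cup W(Y)$ is a product of $s+1$ cells of positive dimension, one of which has dimension at least $d$. Its dimension is thus at least $d+2$, and the second map is also bijective for $i\le d$ and surjective for $i=d+1$. This proves the claim.

Take a section $\sigma$ of $E(Y)\to Y$. We deform it, one skeleton at a time, so that
\begin{equation}\label{carrier}
\sigma(\overline e)\subseteq E(Y^{d-1}\cup e)\quad\text{for every $d$-cell $e$.}
\end{equation}
Over the vertex this is possible because $F(Y)$ is connected. Suppose that (\ref{carrier}) holds in dimensions less than $d$, so that $\sigma(Y^{d-1})\subseteq E(Y^{d-1})$. Let $e$ be a $d$-cell and $B=Y^{d-1}\cup e$. Pull back $E(Y)$ and $E(B)$ along the characteristic map of $e$. We obtain a pair of fibrations over the disk $D^d$, and $\sigma$ gives a section of the larger one which lies in the smaller one over $\partial D^d$. The obstruction to deforming it into the smaller one, through sections and relative to $\partial D^d$, lies in $\pi_d(F(Y),F(B))$, which is trivial by the claim. We make these deformations on all the $d$-cells and extend them over $Y$ by homotopy lifting. The section is unchanged on $Y^{d-1}$, so the process defines in the limit a continuous section satisfying (\ref{carrier}).

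By compactness, for every $d$-cell $e$ there is a finite subcomplex $B_e\subseteq Y^{d-1}\cup e$ with $\sigma(\overline e)\subseteq E(B_e)$. All the cells of $B_e$ other than $e$ have dimension less than $d$. Given a finite subcomplex of dimension $n$, add to it $B_e$ for each of its $n$-cells, then add $B_e$ for each $(n-1)$-cell of the result, and continue downwards. We end with a finite subcomplex $T$ which contains $B_e$ for every cell $e$ of $T$. Then $\sigma$ restricts to a section of $E(T)\to T$, so $\cat(T)\le s$.
\end{proof}

The second ingredient is a relative finiteness statement, proved by the method of Wall \cite{Wal}.

\begin{lema}\label{relative}
Let $Y$ be a connected CW-complex and $Z\subseteq Y$ a subcomplex with one vertex and no $1$-cells. Suppose that $Y/Z$ is homotopy equivalent to a finite CW-complex $X$ with one vertex. Then there is a CW-complex $Q\simeq Y$, obtained from $Z$ by attaching one $j$-cell for each $j$-cell of $X$ with $j\ge 1$, such that $Q/Z\simeq X$.
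\end{lema}
\begin{proof}
Up to homotopy, collapsing $Z$ amounts to attaching its reduced cone, whose new cells have dimension at least $3$. So collapsing $Z$ preserves fundamental groups, and the map $Y\to Y/Z\simeq X$ is $2$-connected. Put $\pi=\pi_1(X)$.

For $j\ge 2$ we construct $Q_j\supseteq Z$ and a map $f_j:Q_j\to Y$ extending the inclusion of $Z$, such that the induced map $Q_j/Z\to X$ is homotopic to a homotopy equivalence $Q_j/Z\to X^j$ followed by the inclusion. Let $Q_2=Z\vee X^2$, and define $f_2$ on $X^2$ by lifting $X^2\hookrightarrow X$ to $Y$ up to based homotopy.

Suppose that $f_j$ is given, and regard it as an inclusion using the mapping cylinder relative to $Z$. It induces an isomorphism of fundamental groups, and $H_*(Y,Q_j;\Z\pi)\cong H_*(X,X^j;\Z\pi)$ by excision. By the relative Hurewicz theorem in the universal covers, $(Y,Q_j)$ is $j$-connected and
$$\pi_{j+1}(Y,Q_j)\longrightarrow\pi_{j+1}(X,X^j)$$
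is an isomorphism. Use the preimages of the characteristic maps of the $(j+1)$-cells of $X$ to attach cells to $Q_j$ and to extend $f_j$ over them. This gives $Q_{j+1}$ and $f_{j+1}$.

When $j\ge\max\{2,\dim X\}$, all the relative homology groups above vanish. Then $f_j$ is a homotopy equivalence and we take $Q=Q_j$.
\end{proof}

\begin{lema}\label{pair}
Let $K$ be a connected complex with $\Cat(K)\le r$. Suppose that $r\ge 3$, or that $r=2$ and $K$ is simply connected. Then there is a CW-pair $(Y,Z)$ with $Y$ connected, $Z$ simply connected, $\cat(Y)\le r-1$ and $Y/Z\simeq K$.
\end{lema}
\begin{proof}
Let $X_0\cup\dots\cup X_r\simeq K$ be a CW-complex covered by contractible subcomplexes. Their intersection graph is connected, and we number them so that $X_r$ is a leaf of a spanning tree. Then $Y=X_0\cup\dots\cup X_{r-1}$ is connected, $\cat(Y)\le r-1$, the subcomplex $Z=Y\cap X_r$ is non-empty, and $Y/Z\simeq K$. Attaching cells to $Z$ and adding the same cells to $Y$ does not change $Y/Z$.

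If $r\ge 3$, attach $1$-cells and $2$-cells in this way to make $Z$ simply connected. By Remark \ref{lowcells} we still have $\cat(Y)\le r-1$.

Now let $r=2$ and let $K$ be simply connected. Here $Y\simeq\Sigma(X_0\cap X_1)$. Attach $1$-cells to $Z$ and $Y$ to make $Z$ connected. Then $Y$ is homotopy equivalent to the wedge of a family of circles and the suspension of a connected CW-complex. Attach a $2$-cell to $Y$ alone along each of these circles. Now $Y$ is a simply connected suspension up to homotopy. Since $K$ is simply connected, $Y/Z\simeq K\vee S$ where $S$ is a wedge of $2$-spheres.

Next attach $2$-cells to $Z$ and $Y$ to make $Z$ simply connected. This only adds $2$-spheres to $Y$ as wedge summands, so $\cat(Y)\le 1$. The map $Y\to Y/Z$ is now $2$-connected, and hence the inclusion of $S$ lifts to $Y$ up to homotopy. The mapping cone of the resulting map $Z\vee S\to Y$ is homotopy equivalent to $K$. Its mapping cylinder and the subcomplex $Z\vee S$ form the required pair.
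\end{proof}

\begin{teo}\label{strong}
Let $K$ be a connected finite complex. Suppose that $r\ge 3$, or that $r=2$ and $K$ is simply connected. The following are equivalent.
\begin{enumerate}
\item $K\simeq I_G$ for an $(r+1)$-colorable graph $G$.
\item $K\simeq I_G$ for a $K_{r+2}$-free graph $G$.
\item $\Cat(K)\le r$.
\end{enumerate}
\end{teo}
\begin{proof}
By Theorem \ref{main}, we only have to show that $\Cat(K)\le r$ implies $\Catf(K)\le r$. Take $(Y,Z)$ as in Lemma \ref{pair}. Replacing $Z$ by a homotopy equivalent CW-complex and $Y$ by a mapping cylinder, we can assume that $Z$ has one vertex and no $1$-cells. Choose a finite CW-complex $X\simeq K$ with one vertex, and with no $1$-cells if $K$ is simply connected \cite[Proposition 4C.1]{Hat}.

The CW-complex $Q$ of Lemma \ref{relative} satisfies the hypotheses of Lemma \ref{exhaust} for $s=r-1$, and it has finitely many cells outside $Z$. So there is a finite subcomplex $T\subseteq Q$ which contains the vertex and all those cells, with $\cat(T)\le r-1$. We have
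$$T/(T\cap Z)=Q/Z\simeq K.$$
By Lemma \ref{takens} there is a finite CW-complex $S$ with $\Catf(T\vee S)\le r-1$. The mapping cone of the inclusion $(T\cap Z)\vee S\hookrightarrow T\vee S$ is homotopy equivalent to $K$, and (\ref{ganea}) gives $\Catf(K)\le r$.
\end{proof}

\begin{coro}\label{attained}
Let $K$ be a connected complex with $\Cat(K)\ge 3$, or a simply connected complex with $\Cat(K)=2$. Then there is a graph $G$ with $I_G\simeq K$ and $\omega(G)=\chi(G)=\Cat(K)+1$.
\end{coro}

For these homotopy types, then, no lower bound for $\chi(G)$ which depends only on the homotopy type of $I_G$ can improve on (\ref{bound}).

\begin{obs}
For $r=1$, the class of Theorem \ref{main} consists of the suspensions of finite complexes. We do not know whether it contains every finite complex with $\Cat\le 1$, that is, whether a finite complex which is a suspension up to homotopy always has a finite desuspension. This is the only value of $r$ for which we leave undecided whether $\Cat\le r$ characterizes the connected members of the class.
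\end{obs}

\section{$K_4$-free graphs and projective modules}

We use two classical results. The first is Wall's finiteness theorem \cite{Wal, Wal2}. Let $X$ be a connected CW-complex with finitely presented fundamental group $\pi$. Suppose that the cellular chain complex of its universal cover is chain homotopy equivalent to a bounded complex $P_*$ of finitely generated projective $\Z\pi$-modules. If $\sum(-1)^i[P_i]=0$ in $\widetilde K_0(\Z\pi)$, then $X$ is homotopy equivalent to a finite complex.

The second is Rim's theorem \cite{Rim}: for a prime $p$, the group $\widetilde K_0(\Z[\Z/p])$ is isomorphic to the ideal class group of $\Z[e^{2\pi i/p}]$. This group is non-trivial for $p=23$.

\begin{teo}\label{counter}
There is a connected finite complex $K$ with $\Cat(K)=2$ such that every graph $G$ with $I_G\simeq K$ contains $K_4$.
\end{teo}
\begin{proof}
Let $\Lambda=\Z[\Z/23]$ and let $P$ be a finitely generated projective $\Lambda$-module which is not stably free. Let $F$ be the free $\Lambda$-module of countably infinite rank. By the Eilenberg swindle $F\cong P\oplus F$, so there is a split injection $\partial:F\to F$ with cokernel $P$.

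Start with $S^1\vee\bigvee_{\mathbb N}S^4\vee\bigvee_{\mathbb N}S^7$ and attach a $2$-cell to $S^1$ by a map of degree $23$. For $n=4,7$, the group $\pi_n(S^1\vee\bigvee_{\mathbb N}S^n)$ is the free $\Z[t,t^{-1}]$-module on the $n$-spheres, and it maps onto $F$ by reduction modulo $t^{23}-1$. For each basis element $x$ of $F$, attach an $(n+1)$-cell along a preimage of $\partial x$. Call the resulting CW-complex $X$.

All the cells were attached to the original wedge, so $X$ is the mapping cone of a map between wedges of spheres. Attaching a cone raises $\Cat$ by at most one \cite{Gan}, hence $\Cat(X)\le 2$. As $\pi_1(X)=\Z/23$ is not free, $X$ is not a suspension and $\Cat(X)=2$.

The chain complex of the universal cover $\widetilde X$ is the direct sum of a finite free complex in degrees $0,1,2$ and two copies of $\partial:F\to F$, in degrees $5,4$ and $8,7$. These two copies are chain homotopy equivalent to $P$ in degree $4$ and $P$ in degree $7$. The finiteness obstruction is $[P]-[P]=0$, so $X$ is homotopy equivalent to a finite complex $K$. Moreover
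$$H_3(\widetilde K)=0,\qquad H_4(\widetilde K)\cong P,\qquad H_5(\widetilde K)=0.$$

Suppose that $K\simeq I_G$ for a $K_4$-free graph $G$. By Theorem \ref{main} we can assume that $K=L_0\cup L_1\cup L_2$ with the $L_i$ finite and contractible. Put $L=L_0\cup L_1$, and denote preimages in the universal cover $\widetilde K$ by tildes. The covering is trivial over each $L_i$, so by excision
\begin{align*}
A_j&:=H_j(\widetilde L,\widetilde L_0)\cong\Lambda\otimes_{\Z}H_j(L_1,L_0\cap L_1),\\
B_j&:=H_j(\widetilde K,\widetilde L)\cong\Lambda\otimes_{\Z}H_j(L_2,L\cap L_2).
\end{align*}
Since $\Lambda$ is free over $\Z$ and the complexes $L_i$ are finite, each $A_j$ and each $B_j$ has a finite resolution by finitely generated free $\Lambda$-modules. Also $H_j(\widetilde K,\widetilde L_0)\cong H_j(\widetilde K)$ for $j\ge 2$. The triple $(\widetilde K,\widetilde L,\widetilde L_0)$ therefore gives an exact sequence
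$$0\to B_5\to A_4\to P\to B_4\to A_3\to 0.$$
If two terms of a short exact sequence of $\Lambda$-modules have finite resolutions by finitely generated free modules, then so does the third \cite[Chapter XXI, \S 2]{Lan}. We apply this to $A_4/B_5$, to the kernel of $B_4\to A_3$, and finally to $P$. A projective module with such a resolution is stably free, which contradicts the choice of $P$.
\end{proof}

By Theorem \ref{strong} with $r=3$, the least clique number of a graph $G$ with $I_G\simeq K$ is exactly $4$.

\section{Iterated suspensions}\label{sectioniterated}

In Lemma \ref{upper} each part of the partition induces a contractible subcomplex. If the same holds for all proper unions of parts, much more is true.

\begin{lema}\label{join}
Let $k\ge 1$ and let $V_0,\dots,V_k$ be a partition of the vertices of a complex $K$. Write $V_J=\bigcup_{i\in J}V_i$. If $K[V_J]$ is contractible for every non-empty proper subset $J$ of $\{0,\dots,k\}$, then $K\simeq\Sigma^kM$ for a complex $M$. If some simplex of $K$ meets every $V_i$, then $M$ can be taken to be non-empty.
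\end{lema}
\begin{proof}
Let $\Delta$ be the simplex on $\{0,\dots,k\}$, let $f:K\to\Delta$ be the simplicial map sending $V_i$ to $i$, and let $D=f^{-1}(\partial\Delta)$. The preimage of the closed face $J$ is $K[V_J]$. A simplicial map for which the preimages of all closed simplices are contractible is a homotopy equivalence, by Quillen's fiber lemma \cite[Theorem 10.5]{Bjo}. This applies to $f:D\to\partial\Delta$.

Let $M\subseteq\prod_iK[V_i]$ be the union of the products $\sigma_0\times\dots\times\sigma_k$ of non-empty simplices such that $\sigma_0\cup\dots\cup\sigma_k\in K$. It is a compact polyhedron, and it is non-empty when some simplex meets every $V_i$. Define
$$g:M\times\Delta\to K,\qquad g((x_0,\dots,x_k),(t_0,\dots,t_k))=\sum_i t_ix_i.$$
This map sends $M\times\partial\Delta$ into $D$, and its complement bijectively onto $K\smallsetminus D$. By compactness, $K$ is obtained by attaching $M\times\Delta$ to $D$ along $g|_{M\times\partial\Delta}$. Since $fg$ is the projection, the gluing theorem shows that $K$ is homotopy equivalent to the space obtained by attaching $M\times\Delta$ to $\partial\Delta$ along the projection $M\times\partial\Delta\to\partial\Delta$. That space is the join $M*\partial\Delta=\Sigma^kM$.
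\end{proof}

Barmak's theorem is the case $k=1$ of part (b) below. Vertices in different components are regarded as being at infinite distance.

\begin{teo}\label{iterated}
Let $G$ be a graph and $k\ge 1$.
\begin{enumerate}
\item[(a)] If $G$ has $k+1$ vertices at pairwise distance at least $3$, then $I_G$ is homotopy equivalent to the $k$-fold suspension of a non-empty complex. Every such suspension arises in this way.
\item[(b)] If $G$ has $k$ vertices at pairwise distance at least $4$, none of which lies in a triangle, then $I_G$ is homotopy equivalent to the $k$-fold suspension of a complex.
\end{enumerate}
\end{teo}
\begin{proof}
(a) Index the given vertices $v_i$ by $\Z/(k+1)$. The sets $\{v_i\}\cup N(v_{i+1})$ are pairwise disjoint, and we enlarge them arbitrarily to a partition $V_0,\dots,V_k$. Every non-empty proper set $J$ of indices contains some $i$ with $i-1\notin J$. Then $v_i$ is isolated in $G[V_J]$, so $I_G[V_J]$ is a cone. The simplex $\{v_0,\dots,v_k\}$ meets every part, and Lemma \ref{join} applies.

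Conversely, given a non-empty complex $M$, choose $H$ with $I_H\simeq M$. The disjoint union of $H$ and $k$ edges satisfies the hypothesis of (a), and its independence complex is $\Sigma^kI_H$.

(b) Call the vertices $v_1,\dots,v_k$. If one of them is isolated, $I_G$ is contractible and there is nothing to prove. Otherwise let $V_i=N(v_i)$ for $1\le i\le k$, and let $V_0$ consist of the remaining vertices, among which are all the $v_i$. By hypothesis $V_1,\dots,V_k$ are disjoint and their union is independent. Let $J$ be non-empty and proper. If $0\notin J$, then $I_G[V_J]$ is a simplex. If $0\in J$ and $i\notin J$, it is a cone with apex $v_i$. Again Lemma \ref{join} applies.
\end{proof}

\begin{coro}
If $G$ is connected and has diameter $n$, then $I_G$ is homotopy equivalent to the $\lfloor n/3\rfloor$-fold suspension of a non-empty complex.
\end{coro}
\begin{proof}
Take every third vertex of a shortest path between two vertices at distance $n$, and use Theorem \ref{iterated}(a).
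\end{proof}

This implies the connectivity bound of \cite[Corollary 5.15]{Bar}. We finish by showing that Theorem \ref{iterated} is sharp.

\begin{ej}
In (a) one cannot obtain a further suspension, even when $I_G$ is highly connected. Let $G$ be the disjoint union of $k+1$ copies of a graph $H$ with $I_H\simeq\mathbb{CP}^2$. Then $I_G\simeq\Sigma^k(\mathbb{CP}^2)^{\wedge(k+1)}$ is $(3k+1)$-connected. The bottom mod $2$ cohomology class of the smash power has degree $2k+2$ and non-zero square, so $Sq^{2k+2}$ is non-zero on $H^{3k+2}(I_G;\Z/2)$. If $I_G\simeq\Sigma^{k+1}M$, then $Sq^{2k+2}$ would be non-zero on $H^{2k+1}(M;\Z/2)$, which is impossible.

In (b) the distance $4$ cannot be lowered to $3$ when $k\ge 2$. The cycle $C_{3k}$ is triangle-free and has $k$ vertices at pairwise distance at least $3$. By \cite{Koz}, its independence complex is homotopy equivalent to $S^{k-1}\vee S^{k-1}$, while a $k$-fold suspension is either $S^{k-1}$ or $(k-1)$-connected.
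\end{ej}

\end{document}
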